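\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
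\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}

\begin{document}

\title[Categorical Torelli for Enriques surfaces in characteristic two]{Quotients of Calabi--Yau categories and the categorical Torelli theorem for Enriques surfaces in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Enriques surface over an algebraically closed field of characteristic two is determined by its Kuznetsov component. This is the characteristic excluded from the theorems of Li, Nuer, Stellari and Zhao. A non-classical Enriques surface has no semiorthogonal decomposition, and we define its Kuznetsov component as a dg quotient. The main step is a formula, valid in every characteristic, which recovers the derived category of a surface with trivial canonical bundle from its quotient by a collection of simple objects with positive definite Euler form.
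\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be an Enriques surface over an algebraically closed field $k$. If $\operatorname{char}k\neq2$, then $X$ carries an exceptional collection $\cL$ of ten line bundles, and the Kuznetsov component is defined by the semiorthogonal decomposition
\[D^b(X)=\langle\Ku(X,\cL),\cL\rangle.\]
Under this assumption on $k$, the category $D^b(X)$ determines $X$ by \cite{BM01,HLT}. The categorical Torelli theorem, also called the refined derived Torelli theorem, says that $\Ku(X,\cL)$ already suffices. It was proved for generic surfaces in \cite{LNSZ} and for all surfaces in \cite{LSZ}; see also \cite[Theorem 3.5]{PS}. These papers leave the following case open.

\begin{question}\label{question}
Is an Enriques surface in characteristic two determined by its Kuznetsov component?
\end{question}

There are two difficulties. The first is pointed out in the introduction of \cite{LNSZ}: the proof ends by applying \cite{BM01,HLT}, which exclude characteristic two. The second concerns the \emph{non-classical} Enriques surfaces, which exist only in this characteristic. Their canonical bundle is trivial, so $D^b(X)$ has no exceptional object and no non-trivial admissible subcategory. The method of \cite{LNSZ,LSZ}, which glues the exceptional objects back one at a time, does not apply to them.

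The ten line bundles nevertheless exist on every Enriques surface. They form a \emph{Kuznetsov collection} in the sense of Definition~\ref{def_collection}. For any such collection we put
\[\Ku(X,\cL):=D^b(X)/\thick(\cL).\]
If $\omega_X\not\cong\cO_X$, this quotient is the usual Kuznetsov component $\cL^\perp$. We regard it as a dg category. For admissible subcategories, an equivalence of dg categories is the same as an equivalence of Fourier--Mukai type \cite{Toen}, which is the hypothesis of \cite{LNSZ,LSZ}. We answer Question~\ref{question} as follows.

\begin{theorem}\label{thm_main}
Let $X$ and $X'$ be Enriques surfaces over an algebraically closed field $k$ of characteristic two, with non-empty Kuznetsov collections $\cL$ and $\cL'$. If $\Ku(X,\cL)\simeq\Ku(X',\cL')$ as $k$-linear dg categories, then $X\cong X'$.
\end{theorem}

The surfaces may be classical, ordinary or supersingular, and may contain smooth rational curves. For non-classical surfaces the subcategory $\cL^\perp$ differs from the quotient, and we make no claim about it.

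\subsection{Reconstruction from a quotient}
Let $\cQ$ be a small dg category and $\Mod\cQ$ the derived category of right modules. Let $\cI\subset\Mod\cQ$ be the thick subcategory generated by the linear duals $\cQ(x,-)^\vee$, $x\in\cQ$. We define
\begin{equation}\label{eq_Qinfty}
\cQ_\infty\subset(\Mod\cQ)/\cI
\end{equation}
to be the thick subcategory generated by the representable modules. Let $\tau_{\le0}\cQ_\infty$ be the dg category obtained by truncating its morphism complexes.

\begin{theorem}\label{thm_reconstruction}
Let $X$ be a smooth connected projective surface with $\omega_X\cong\cO_X$ over an algebraically closed field $k$ of any characteristic. Let $S_1,\dots,S_n\in D^b(X)$, $n\geq1$, satisfy
\begin{equation}\label{eq_simple}
\Hom(S_a,S_b[t])=0\ \text{ for }t<0,\qquad \dim\Hom(S_a,S_b)=\delta_{ab},
\end{equation}
and assume that the matrix $(\chi(S_a,S_b))$ is positive definite. Put $\cQ=D^b(X)/\thick(S_1,\dots,S_n)$. Then $\cQ$ is not proper, $\cQ_\infty$ is idempotent complete, and $D^b(X)$ is the homotopy fibre product
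\[D^b(X)\simeq\cQ\times_{\cQ_\infty}\Perf(\tau_{\le0}\cQ_\infty).\]
In particular, the dg category $\cQ$ determines $D^b(X)$.
\end{theorem}

Let $\cM$ be the category of finite dimensional modules over $\cN=\thick(S_1,\dots,S_n)$, and put $\cS=\cM/\cN$. Serre duality gives $D^b(X)\simeq\cQ\times_\cS\cM$. Positivity of the Euler form forces every object of $\cS$ to be a direct sum of simple modules, and this lets us recover $\cM$ from $\cS$. It also makes $\cS$ periodic, which we use to prove $\cS\simeq\cQ_\infty$.

For classical Enriques surfaces we recover $D^b(X)$ from the Serre functor of $\Ku(X,\cL)$ instead (Theorem~\ref{thm_classical}). In both cases it remains to recover $X$ from $D^b(X)$. We do this by lifting equivalences to characteristic zero (Theorem~\ref{thm_derived}).

\subsection{Prior and related work}
\subsubsection{Kuznetsov components of Enriques surfaces}
The closest results are those of \cite{LNSZ,LSZ}. It is noted in \cite{LNSZ} that their argument, apart from its last step, works for classical surfaces in characteristic two. Section~\ref{sec_classical} follows their strategy and uses their objects. We include a short proof of the classification of these objects which does not depend on the characteristic.

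\subsubsection{Fourier--Mukai partners in positive characteristic}
Tirabassi \cite{Tir} showed that the derived category distinguishes the three types of Enriques surfaces in characteristic two. The idea of lifting a partner as a moduli space of complexes is due to Lieblich and Olsson \cite{LO15}. It was applied to Enriques surfaces in odd characteristic in \cite{HLT}.

\subsubsection{Quotients of Calabi--Yau categories}
Efimov \cite{Efi} showed that the quotient of a smooth and proper category remembers part of the singularity category of the kernel. The category \eqref{eq_Qinfty} is an elementary variant of his punctured neighbourhood of infinity. Proposition~\ref{prop_S} is an analogue of results of Amiot \cite{Ami} and Iyama--Yang \cite{IY} on cluster tilting objects. The related passage between singularity categories and connective dg algebras is studied in \cite{KY,Booth}, and simple modules over positive dg algebras are studied in \cite{KN}. We prove the statements of this kind that we need.

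\subsection{Organization of the paper}
Section~\ref{sec_enriques} collects facts on Enriques surfaces and defines Kuznetsov collections. Section~\ref{sec_lifting} treats Fourier--Mukai partners. In Section~\ref{sec_modules} we describe the categories $\cM$ and $\cS$, and in Section~\ref{sec_reconstruction} we prove Theorem~\ref{thm_reconstruction}. Section~\ref{sec_classical} deals with classical surfaces. Section~\ref{sec_nonclassical} deals with non-classical surfaces and completes the proof of Theorem~\ref{thm_main}.

\section{Enriques surfaces and Kuznetsov collections}\label{sec_enriques}

All categories are $k$-linear and carry their natural dg enhancements. We write $\cC(x,y)$ or $\RHom(x,y)$ for morphism complexes, and $\Hom$ for their $H^0$. Tensor products are derived. We write $\add K$ for the category of finite direct sums of summands of $K$. Except in Sections~\ref{sec_modules} and~\ref{sec_reconstruction}, the field $k$ has characteristic two.

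\subsection{Enriques surfaces in characteristic two}
An Enriques surface is a smooth projective surface with numerically trivial canonical class and $b_2=10$. It has $\chi(\cO_X)=1$, and $\Num(X)$ is an even unimodular lattice containing a hyperbolic plane. It is called \emph{classical}, \emph{ordinary} or \emph{supersingular} according as $\Pic^\tau_X$ is $\mathbb{Z}/2$, $\mu_2$ or $\alpha_2$.

\begin{proposition}[\cite{BM76,CD}; see {\cite[Section 1]{Lie}}]\label{prop_facts}
\leavevmode
\begin{enumerate}
\item If $X$ is classical, then $\omega_X$ has order two and $H^\bullet(\cO_X)=k$. Otherwise $\omega_X\cong\cO_X$ and $h^1(\cO_X)=h^2(\cO_X)=1$.
\item If $X$ is ordinary, then $H^0(T_X)=0$ and there is an \'etale double cover $\pi\colon\widetilde X\to X$ by a K3 surface.
\end{enumerate}
\end{proposition}

A \emph{good family} through $X$ is a smooth projective scheme $\cX$ over a complete local noetherian domain $(R,\fm)$ with residue field $k$, such that the closed fibre is $X$ and $\Pic(\cX)\to\Num(X)$ is surjective.

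\begin{proposition}\label{prop_families}
\leavevmode
\begin{enumerate}
\item Through every $X$ there is a good family over a discrete valuation ring of characteristic zero.
\item Through every supersingular $X$ there is a good family whose supersingular locus has codimension at least two in $\Spec R$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the main theorems of \cite{Lie}. Every Enriques surface is the minimal resolution of an Enriques surface with Du Val singularities and an ample Cossec--Verra polarization. Such pairs lift to characteristic zero. They form an algebraic stack of finite type over $\mathbb{Z}$ with $10$-dimensional fibres, and the supersingular pairs form a $9$-dimensional closed substack of the fibre over $2$.

For (1), take a lift of the pair. For (2), take a completed local ring of a smooth chart over $W(k)$, and pass to a component of characteristic zero. After a finite extension of the base, simultaneous resolution \cite{Art} gives a smooth proper algebraic space $\cX$ with closed fibre $X$.

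It remains to lift a basis of $\Num(X)$. If $X$ is classical, line bundles are unobstructed. Otherwise $h^1(\cO_X)=h^2(\cO_X)=1$, so the deformations of a line bundle are pro-represented by a ring $R[[t]]/(g)$. Here $g\neq0$ modulo $\fm$, because $\Pic_X$ has dimension zero. By Weierstrass preparation, $g$ has a root in the maximal ideal of a finite extension of $R$. Finite extensions of complete local domains preserve codimension. By Grothendieck's existence theorem the lifted line bundles are algebraic, and a lift of an ample class makes $\cX$ projective.
\end{proof}

\subsection{Kuznetsov collections}
The following definition is the setting of \cite[Section 1.2]{LSZ}, without the requirement that the line bundles be exceptional.

\begin{definition}\label{def_collection}
A \emph{Kuznetsov collection} on $X$ is a set of line bundles $\cL=\{L_{i,j}\mid 1\le i\le c,\ 0\le j\le m_i\}$ such that
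\begin{enumerate}
\item $L_{i,j}=L_{i,j-1}(R_{i,j})$ for $j\geq1$, where $R_{i,1},\dots,R_{i,m_i}$ is a chain of $(-2)$-curves of type $A_{m_i}$;
\item $\RHom(L_{i,j},L_{i',j'})=0$ whenever $i\neq i'$.
\end{enumerate}
The line bundles with a fixed index $i$ form a \emph{block}. We put $S_{i,0}=L_{i,0}$ and $S_{i,j}=L_{i,j}/L_{i,j-1}$ for $j\geq1$.
\end{definition}

\begin{remark}
Every Enriques surface has a canonical isotropic sequence of length ten \cite[Chapter III]{CD}. It consists of classes $f_{i,j}=F_i+R_{i,1}+\dots+R_{i,j}$ of square $0$ and pairwise product $1$, with $F_i$ nef. The bundles $\cO_X(f_{i,j})$ form a Kuznetsov collection. Indeed, for $i\ne i'$ neither $F_{i'}-F_i$ nor $K_X+F_i-F_{i'}$ is effective, so $\cO_X(F_{i'}-F_i)$ is acyclic by Riemann--Roch. The class $f_{i',j'}-f_{i,j}$ has degree $-1$ on $R_{i',j'}$, so its cohomology does not depend on $j'$. By Serre duality it does not depend on $j$ either.
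\end{remark}

\begin{lemma}\label{lem_collection}
The sheaves $S_{i,j}$ generate $\thick(\cL)$, satisfy \eqref{eq_simple}, and have a positive definite Euler matrix. Moreover $\chi(L,L')=\delta_{L,L'}$ for $L,L'\in\cL$.
\end{lemma}

\begin{proof}
Different blocks are orthogonal, so we fix $i$. The complex $\RHom(S_{i,0},S_{i,j})$ is $H^\bullet(\cO_{\mathbb{P}^1}(-2))=k[-1]$ for $j=1$, and $H^\bullet(\cO_{\mathbb{P}^1}(-1))=0$ for $j\geq2$. The sheaves $S_{i,j}$ with $j\geq1$ are line bundles on distinct curves. This gives \eqref{eq_simple}. Two distinct bundles in a block differ by a class of square $-2$, so $\chi(L,L')=\delta_{L,L'}$ by Riemann--Roch. Finally, the classes $[S_{i,j}]$ and $[L_{i,j}]$ are related by a unitriangular matrix.
\end{proof}

We will use the following standard fact several times.

\begin{lemma}[\cite{AN}]\label{lem_heart}
If $S_1,\dots,S_n$ satisfy \eqref{eq_simple}, then $\thick(S_1,\dots,S_n)$ has a bounded t-structure whose heart is of finite length, with simple objects $S_1,\dots,S_n$.
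\end{lemma}

\section{Lifting Fourier--Mukai partners}\label{sec_lifting}

In this section we prove the following theorem.

\begin{theorem}\label{thm_derived}
Let $X$ and $Y$ be Enriques surfaces over $k$. If $D^b(Y)\simeq D^b(X)$, then $Y\cong X$.
\end{theorem}

Let $P\in D^b(Y\times X)$ be the kernel of the equivalence \cite{Orl}, and let $P_y$ be the image of $\cO_y$. Comparing Serre functors, we see that $X$ is classical if and only if $Y$ is.

\begin{proposition}\label{prop_lift}
Let $\cX\to\Spec R$ be a good family through $X$. There exist $f\in\fm$ and a smooth projective scheme $\cY$ over $R/(f)$ with closed fibre $Y$, whose geometric fibres are derived equivalent to the corresponding fibres of $\cX$. One may take $f=0$ in each of the following cases:
\begin{enumerate}
\item $X$ is classical;
\item for some $y\in Y(k)$, the complex $P_y$ has compatible lifts to all the schemes $\cX\otimes R/\fm^n$.
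\end{enumerate}
\end{proposition}

\begin{proof}
Let $p\colon Y\times X\to Y$ be the projection. The equivalence identifies $Rp_*R\mathcal{H}om(P,P)$ with the same complex for $\cO_\Delta$ on $Y\times Y$. So its cohomology sheaves are the $\Lambda^iT_Y$, and for $i=1$ the identification is the Kodaira--Spencer map.

\emph{Step 1: normalization.} For $\xi\in K_0(\cX)$ put $\lambda_\xi(P)=\det Rp_*(P\otimes\xi)$. If $L_1\cdot L_2=1$, then $(1-[L_1])(1-[L_2])$ is numerically the class of a point. Hence line bundles span the numerical Grothendieck group of $X$, and every numerical class comes from $K_0(\cX)$. In particular, we can choose $\xi$ with $\chi(P_y\otimes\xi)=1$, by taking the dual of the image of $\cO_Y$. Then $\lambda_\xi(P\otimes p^*N)=\lambda_\xi(P)\otimes N$ for a line bundle $N$. After twisting $P$, we may fix a trivialization of $\lambda_\xi(P)$.

\emph{Step 2: obstructions.} Let $A$ be an artinian local $R$-algebra with residue field $k$. By a deformation over $A$ we mean a flat lift $Y_A$ of $Y$, a perfect complex $P_A$ on $Y_A\times_A\cX_A$ lifting $P$, and a lift of the trivialization. Suppose one is given, and let $A'\to A$ be a surjection whose kernel $J$ is killed by the maximal ideal.

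Let $U\subset Y$ be affine. Then $U_A$ has a smooth lift $U'$ over $A'$, unique up to isomorphism. By \cite[Theorem 3.1.1]{Lieb}, the obstruction to lifting $P_A$ over $U'$ lies in $\Gamma(U,\Lambda^2T_Y)\otimes J$. It is independent of $U'$ and compatible with restriction. So these obstructions define a class
\[o\in H^0(Y,\omega_Y^{-1})\otimes J,\]
which is functorial in $A'\to A$.

Assume that $o=0$. The lifts of $P_A$ over $U'$ form a torsor under $\Gamma(U,T_Y)\otimes J$. The automorphisms of $U'$ that are trivial on $U_A$ act simply transitively on this torsor, through the Kodaira--Spencer map. The infinitesimal automorphisms of a lift form the group $1+\Gamma(U,\cO_Y)\otimes J$. By the choice of $\xi$, this group acts simply transitively on the lifts of the trivialization. Thus the deformation lifts locally on $Y$, uniquely up to a unique isomorphism. The complexes involved have no negative self-extensions locally over $Y$, so the local lifts glue \cite[Th\'eor\`eme 3.2.4]{BBD}.

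The deformation functor over $R$ therefore has zero tangent space, and a complete obstruction theory with values in $H^0(\omega_Y^{-1})$. This space has dimension at most one. By the usual construction of a hull, the functor is pro-represented by $R/(f)$ for some $f\in\fm$. In case (1) we have $H^0(\omega_Y^{-1})=0$, so $f=0$.

In case (2) we may assume $\omega_Y\cong\cO_Y$. Take $A=R/\fm^n$ and $A'=R/\fm^{n+1}$. The scheme $Y_A$ is smooth and $T_yY\to\Ext^1(P_y,P_y)$ is bijective. By induction on the length, every lift of $P_y$ over $A$ is therefore the restriction of $P_A$ to a section of $Y_A$ through $y$. This section extends to $U'$, so the obstruction for that lift is the value $o(y)$. By hypothesis $o(y)=0$. Since $\omega_Y$ is trivial, $o=0$. Hence $f=0$.

\emph{Step 3: algebraization.} The functor $D^b(X)\to D^b(Y)$ with kernel $P$ is also an equivalence. So $\lambda_\eta(P)$ is ample for some $\eta\in K_0(\cX)$, and this line bundle lifts to every deformation. By Grothendieck's existence theorem and \cite[Proposition 3.6.1]{Lieb}, the formal deformation comes from a smooth projective scheme $\cY$ over $R/(f)$ and a perfect complex on $\cY\times\cX$. The cones of the kernels of its adjunction unit and counit commute with base change and vanish on the closed fibre. Their supports are proper over the base, so they vanish.
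\end{proof}

\begin{lemma}\label{lem_ordinary}
If $X$ is ordinary and $k$ is uncountable, then condition (2) of Proposition~\ref{prop_lift} holds for every good family.
\end{lemma}

\begin{proof}
Let $\iota$ be the involution of $\pi\colon\widetilde X\to X$. The trace gives an exact sequence
\begin{equation}\label{eq_trace}
0\to\cO_X\to\pi_*\cO_{\widetilde X}\to\cO_X\to0,
\end{equation}
with class $x\in H^1(\cO_X)$. For a smooth variety there is an exact sequence $0\to H^1(\cO)\to HH^1\to H^0(T)$. Thus $HH^1(X)$ has dimension one, and so does $HH^1(Y)$. As $Y$ is non-classical, $HH^1(Y)=H^1(\cO_Y)$. This group acts by zero on $\cO_y$, so $x$ acts by zero on $P_y$. That is, \eqref{eq_trace} splits after tensoring with $P_y$.

It follows that the algebra $\End(\pi^*P_y)=\Hom(P_y,\pi_*\pi^*P_y)$ has dimension two. The operator $1+\iota^*$ on it is induced by the trace followed by the inclusion in \eqref{eq_trace}, so it is non-zero. Hence $\iota^*$ is a non-trivial involution. The algebra $k[\epsilon]/(\epsilon^2)$ has no such involution in characteristic two. So our algebra is $k\times k$, and $\iota^*$ exchanges the factors. We obtain $\pi^*P_y\cong E\oplus\iota^*E$ with $\End(E)=k$. Then $(\pi_*E)^{\oplus2}\cong P_y^{\oplus2}$, so $\pi_*E\cong P_y$. By adjunction,
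\begin{equation}\label{eq_ext}
\Ext^\bullet(E,E)\oplus\Ext^\bullet(\iota^*E,E)\cong\Ext^\bullet(P_y,P_y)=k\oplus k^2[-1]\oplus k[-2].
\end{equation}

Simple complexes with no negative self-extensions and with $\Ext^1=0$ are isolated points of their moduli space \cite{Lieb}. They are defined over any countable algebraically closed field of definition of $\widetilde X$, so there are countably many. The $P_y$ are pairwise non-isomorphic. We can therefore choose $y$ with $\Ext^1(E,E)\ne0$. Since $\chi(E,E)$ is even, \eqref{eq_ext} gives $\chi(E,E)=\chi(\iota^*E,E)=0$.

The class $d=[E]-[\iota^*E]$ has rank zero, so $c_1(d)^2=-\chi(d,d)=0$. Also $c_1(d)$ is orthogonal to an $\iota$-invariant ample class. By the Hodge index theorem $\det E$ is $\iota$-invariant, and hence it is pulled back from $X$.

The cover $\pi$ extends to an \'etale cover $\widetilde{\cX}\to\cX$. Since $\Pic(X)=\Num(X)$, the bundle $\det E$ extends to $\widetilde{\cX}$. Its infinitesimal lifts are unique, because $H^1(\cO_{\widetilde X})=0$. The trace $\Ext^2(E,E)\to H^2(\cO_{\widetilde X})$ is bijective by Serre duality. It sends the obstruction class of a complex to that of its determinant \cite{LO21}. So $E$ lifts to all orders, and the push-forwards of its lifts are lifts of $P_y$.
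\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_derived}]
We use two known results. First, derived equivalent Enriques surfaces over an algebraically closed field of characteristic different from two are isomorphic \cite[Proposition 6.1]{BM01}, \cite[Theorem 1.1]{HLT}. Second, suppose that two smooth projective schemes over a discrete valuation ring have isomorphic geometric generic fibres, and that their closed fibres are not ruled. Then the closed fibres are birational \cite[Theorem 1]{MM}. Birational Enriques surfaces are isomorphic, since they are minimal and not ruled.

We may enlarge $k$ and assume it is uncountable. Suppose that $X$ is classical or ordinary, and take the family of Proposition~\ref{prop_families}(1). By Proposition~\ref{prop_lift} and Lemma~\ref{lem_ordinary}, the surface $Y$ lifts over $R$ as a partner. The two results above give $X\cong Y$.

Suppose that $X$ is supersingular, and take the family of Proposition~\ref{prop_families}(2). The subscheme $\Spec R/(f)$ has codimension at most one, so it is not contained in the supersingular locus. Hence it contains a prime $\mathfrak{p}$ outside this locus with $\dim R/\mathfrak{p}=1$. Pull back $\cX$ and $\cY$ to the normalization of $R/\mathfrak{p}$. The geometric generic fibre of $\cX$ has characteristic zero, or is classical or ordinary. By the cases already treated, it is isomorphic to that of $\cY$. Specializing, we get $X\cong Y$.
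\end{proof}

\section{Modules over a collection of simple objects}\label{sec_modules}

In this section and the next we work under the hypotheses of Theorem~\ref{thm_reconstruction}. Put $\cD=D^b(X)$, $\cN=\thick(S_1,\dots,S_n)$ and $\cQ=\cD/\cN$. Let $\cH\subset\cN$ be the heart given by Lemma~\ref{lem_heart}.

\subsection{Finite dimensional modules}
For $M\in\Mod\cN$ put $H^t(M)=\bigoplus_aH^t(M(S_a))$. Let $\cM\subset\Mod\cN$ consist of the modules with finite dimensional total cohomology. We have a functor
\[r\colon\cD\to\cM,\qquad r(x)=\cD(-,x)|_{\cN}.\]
It is fully faithful on $\cN$, and we regard $\cN$ as a subcategory of $\cM$. Put $\cS=\cM/\cN$. We also write $r$ for the induced functor $\cQ\to\cS$.

For $N\in\cN$, Serre duality gives an isomorphism of modules $\cD(-,N)\cong\cD(N,-)^\vee[-2]$. Hence
\begin{equation}\label{eq_duality}
\cM(M,N)\cong M(N)^\vee[-2]\qquad\text{for all }M\in\cM.
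\end{equation}
Together with Yoneda's lemma, this shows that $r$ induces isomorphisms
\begin{equation}\label{eq_r}
\cD(N,x)\cong\cM(N,rx),\qquad\cD(x,N)\cong\cM(rx,N)\qquad\text{for all }x\in\cD.
\end{equation}
For $\cC=\cD$ or $\cM$, morphisms in the quotient are computed by the exact triangle \cite{Dri}
\begin{equation}\label{eq_drinfeld}
\cC(-,y)\otimes_\cN\cC(x,-)\to\cC(x,y)\to(\cC/\cN)(x,y).
\end{equation}

\begin{lemma}\label{lem_modules}
There are modules $K_1,\dots,K_n\in\cM$ with $K_a(S_a)=k$ and $K_a(S_b)=0$ for $b\ne a$. Put $K=\bigoplus_aK_a$.
\begin{enumerate}
\item Every $M\in\cM$ has a finite filtration with factors $\bigoplus_aH^t(M(S_a))\otimes K_a[-t]$, one for each $t$.
\item For $M,M'\in\cM$, the complex $\cM(M,M')$ is bounded above. The complex $\cM(K,K)$ has no cohomology in positive degrees.
\item If a right module has cohomology in degrees $\ge s$, and a left module has cohomology in degrees $\geq t$, then their tensor product over $\cN$ has cohomology in degrees $\geq s+t$.
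\end{enumerate}
\end{lemma}

\begin{proof}
Modules over $\cN$ are the same as modules over a strictly unital minimal $A_\infty$-model $\Lambda$ of $\RHom(\bigoplus S_a,\bigoplus S_a)$. By \eqref{eq_simple} we have $\Lambda=k^n\oplus\Lambda^{>0}$. For degree reasons $\Lambda^{>0}$ is an ideal, and we let the $K_a$ be the summands of $\Lambda/\Lambda^{>0}$. On a minimal module, an operation with inputs from $\Lambda^{>0}$ raises the degree by at least one. So the filtration by degree proves (1). Statements (2) and (3) follow from the bar resolution, because $\Lambda^{>0}[1]$ lies in non-negative degrees.
\end{proof}

\subsection{The quotient category}
The positivity of the Euler form enters through the next lemma.

\begin{lemma}\label{lem_reduce}
Let $M\in\cM$ have cohomology in degrees $[s,t]$. There is a morphism $M'\to M$ with cone in $\cN$ such that $M'$ has cohomology in degrees $[\min(s,t-1),t-1]$.
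\end{lemma}

\begin{proof}
We may assume $t=2$. Put $d=\dim H^2(M)$. By \eqref{eq_duality} we have $\Hom(M,S_a[i])=0$ for $i<0$, and $\sum_a\dim\Hom(M,S_a)=d$.

Consider morphisms $g\colon M\to N$ with $N\in\cH$ such that $g^*\colon\Hom(N,S_a)\to\Hom(M,S_a)$ is injective for all $a$. The case $N=0$ is allowed. If $N$ has length $\ell$, then $\dim\Hom(N,N)\le d\ell$. By Serre duality,
\[\chi(N,N)=2\dim\Hom(N,N)-\dim\Ext^1(N,N)\le2d\ell.\]
Positive definiteness gives $\chi(N,N)\geq\varepsilon\ell^2$ for a constant $\varepsilon>0$. So $\ell$ is bounded, and we choose $g$ with $\ell$ maximal.

Then $g^*$ is bijective, since otherwise we could replace $N$ by $N\oplus S_a$. Moreover $\Ext^1(N,S_a)\to\Hom(M,S_a[1])$ is injective. Otherwise $g$ would lift to a non-split extension $N'$ of $N$ by $S_a$. Such an extension has $\Hom(N',S_b)=\Hom(N,S_b)$ for all $b$, which contradicts maximality.

Let $M'$ be the fibre of $g$. The long exact sequence gives $\Hom(M',S_a[i])=0$ for $i\le0$. By \eqref{eq_duality}, $H^i(M')=0$ for $i\geq2$. The module $N[-1]$ has cohomology in degrees $\geq1$, so $H^i(M')=H^i(M)$ for $i\le0$.
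\end{proof}

\begin{proposition}\label{prop_S}
\leavevmode
\begin{enumerate}
\item The natural map $\cM(K,K)\to\cS(K,K)$ is an isomorphism on cohomology in degrees $\le0$.
\item There is a morphism $w\colon K[1]\to K$ in $\cM$ with cone in $\cN$.
\item Every object of $\cS$ is a finite direct sum of objects $K_a$, and $\cS$ is idempotent complete.
\item The functor $\cM\to\cS$ is equivalent, over $\cS$, to the natural functor $\Perf(\tau_{\le0}\cS)\to\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq_duality}, the left module $\cM(K,-)|_\cN$ has cohomology in degree $2$. By Lemma~\ref{lem_modules}(3), the first term of \eqref{eq_drinfeld} for $x=y=K$ has cohomology in degrees $\geq2$. This proves (1).

An endomorphism of $K_a$ in $\cM$ is invertible if and only if it is non-zero on cohomology. So the $K_a$ have local endomorphism rings and are pairwise non-isomorphic in $\cM$. By (1), the same holds in $\cS$.

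Lemmas~\ref{lem_reduce} and~\ref{lem_modules}(1) give a morphism $K'[1]\to K_a$ with $K'\in\add K$ and with cone in $\cN$. Since $K_a$ is indecomposable in $\cS$, we have $K'=K_{\nu(a)}$ for some index $\nu(a)$. The map $\nu$ is injective, because the $K_a$ are non-isomorphic in $\cS$. So it is a permutation, and the sum of these morphisms gives (2).

By repeated use of Lemma~\ref{lem_reduce}, every module is isomorphic in $\cS$ to one with cohomology in a single degree. Such a module lies in $\add K[t]$ for some $t$. By (2), it is isomorphic in $\cS$ to an object of $\add K$. Thus $\cS$ is a Krull--Schmidt category, which proves (3).

By (1), (3) and Lemma~\ref{lem_modules}(2), the full dg subcategory $\add K\subset\cM$ is equivalent to $\tau_{\le0}\cS$ over $\cS$. The category $\cM$ is idempotent complete and is generated by $K$. Hence $\cM\simeq\Perf(\add K)$, which proves (4).
\end{proof}

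\begin{lemma}\label{lem_generate}
The objects $r(x)$, $x\in\cD$, generate $\cM$ as a thick subcategory.
\end{lemma}

\begin{proof}
Let $\cM_0\supset\cN$ be the thick subcategory they generate, and put $J=\{a\mid K_a\notin\cM_0\}$. By Lemma~\ref{lem_modules}(1), the module $S_a$ has a filtration with factors
\[K_a,\qquad\bigoplus_b\Ext^1(S_b,S_a)\otimes K_b[-1],\qquad K_a[-2].\]
So if $a\notin J$ and $b\in J$, then $\Ext^1(S_b,S_a)=0$. By \eqref{eq_simple} and Serre duality, $S_a$ and $S_b$ are then completely orthogonal. Thus $\cN_J=\thick(S_b\mid b\in J)$ is a direct factor of $\cN$, and $\cM$ and $\cS$ decompose accordingly.

For $x\in\cD$, the summand $r(x)|_{\cN_J}$ lies in $\cM_0$. In $\cS$ it is a sum of objects $K_b$ with $b\in J$. By the definition of $J$ this sum is empty, so $r(x)|_{\cN_J}$ is representable. Hence the inclusion $\cN_J\subset\cD$ has a right adjoint. By Serre duality $\cN_J$ is an orthogonal direct factor of $\cD$. But $\cD$ is indecomposable \cite[Example 3.2]{Bri}, and $\cN_J\neq\cD$, because a point has a non-zero isotropic class. Therefore $J=\emptyset$.
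\end{proof}

\section{Reconstruction of the derived category}\label{sec_reconstruction}

The proof of Theorem~\ref{thm_reconstruction} has two remaining steps. We first express $\cD$ through the diagram $\cQ\to\cS\leftarrow\cM$. We then show that $\cQ\to\cS$ depends only on $\cQ$.

\subsection{The fibre product}

\begin{proposition}\label{prop_square}
The natural functor $\cD\to\cQ\times_\cS\cM$ is an equivalence.
\end{proposition}

\begin{proof}
By \eqref{eq_r} and \eqref{eq_drinfeld}, the functor $r$ identifies the fibre of $\cD(x,y)\to\cQ(x,y)$ with the fibre of $\cM(rx,ry)\to\cS(rx,ry)$. This is full faithfulness.

An object of the fibre product is given by $x\in\cD$, $M\in\cM$ and an isomorphism $rx\cong M$ in $\cS$. Represent the isomorphism by a roof $rx\leftarrow M'\to M$, where both morphisms have cones in $\cN$. Then $M'$ is the fibre of a morphism $rx\to N$ with $N\in\cN$. By \eqref{eq_r} we have $M'=rx'$, where $x'$ is the fibre of a morphism $x\to N$. In the same way $M=rx''$, where $x''$ is the cone of a morphism $N'\to x'$ with $N'\in\cN$. The given object is the image of $x''$.
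\end{proof}

\subsection{The category at infinity}
For $x\in\cQ$ and $M\in\cS$, define right $\cQ$-modules
\[x^\flat=\cQ(x,-)^\vee,\qquad j(M)=\cS(r(-),M).\]

\begin{lemma}\label{lem_triangle}
For $y\in\cQ$ there is an exact triangle $y^\flat[-2]\to\cQ(-,y)\to j(ry)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop_square}, the fibre of $\cQ(x,y)\to\cS(rx,ry)$ equals the fibre of $\cD(x,y)\to\cM(rx,ry)$. Dualizing \eqref{eq_drinfeld} for the pair $(y,x)$, we get a triangle
\[\cQ(y,x)^\vee\to\cD(y,x)^\vee\to\cM\big(rx,\cD(y,-)^\vee|_\cN\big),\]
which is functorial in $x$. Under the isomorphism $\cD(y,-)^\vee\cong\cD(-,y[2])$, its second map becomes $\cD(x,y[2])\to\cM(rx,ry[2])$. This gives the triangle in $\Mod\cD$. The restriction functor $\Mod\cQ\to\Mod\cD$ is fully faithful \cite{Dri}, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem_orthogonal}
We have $\RHom(x^\flat,j(M))=0$ for all $x\in\cQ$ and $M\in\cS$.
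\end{lemma}

\begin{proof}
By Proposition~\ref{prop_S}(3) it is enough to treat $M=K$. We compute in $\Mod\cD=D_{\mathrm{qc}}(X)$. Let $G$ be a classical generator of $\cD$. An object $F\in D_{\mathrm{qc}}(X)$ is bounded above, respectively below, if and only if $\RHom(G,F)$ is \cite{Stacks}.

For $M\in\cM$, the triangle \eqref{eq_drinfeld} and the isomorphisms \eqref{eq_r} give a triangle
\[\gamma(M)\to\rho(M)\to j(M),\qquad \gamma(M)(z)=M\otimes_\cN\cD(z,-),\qquad\rho(M)(z)=\cM(rz,M).\]
The functors $\gamma$ and $\rho$ are exact, and both restrict to the inclusion on $\cN$. By Lemma~\ref{lem_modules}, $\gamma(K)$ is bounded below and $\rho(K)$ is bounded above. By the same lemma and \eqref{eq_drinfeld}, $\cQ(x,G)$ is bounded below. So $x^\flat$ is bounded above.

For $N\in\cN$, Grothendieck duality gives $\RHom(x^\flat,N)\cong x^\flat(N)^\vee[-2]=0$. So the morphism $w$ of Proposition~\ref{prop_S}(2) induces isomorphisms
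\[\RHom(x^\flat,\gamma(K))[1]\cong\RHom(x^\flat,\gamma(K)),\qquad\RHom(x^\flat,\rho(K))[1]\cong\RHom(x^\flat,\rho(K)).\]
The complex $\RHom(x^\flat,\gamma(K))$ is bounded below and periodic, so it vanishes.

For the other complex, consider the tower $\cdots\to\rho(K)[2]\to\rho(K)[1]\to\rho(K)$ defined by $w$. After applying $\RHom(G,-)$, it is eventually zero in each degree. So its homotopy limit is zero. The functor $\RHom(x^\flat,-)$ preserves this limit and sends every map in the tower to an isomorphism. Hence $\RHom(x^\flat,\rho(K))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_reconstruction}]
Lemmas~\ref{lem_triangle} and~\ref{lem_orthogonal} give
\[\RHom(j(rx),j(M))\cong\RHom(\cQ(-,x),j(M))=\cS(rx,M).\]
By Lemma~\ref{lem_generate} the objects $rx$ generate $\cS$, so $j\colon\cS\to\Mod\cQ$ is fully faithful. Its image lies in $\cI^\perp$ by Lemma~\ref{lem_orthogonal}. Hence the composition $\cS\to(\Mod\cQ)/\cI$ is also fully faithful. Its image is thick, because $\cS$ is idempotent complete.

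By Lemma~\ref{lem_triangle}, the natural map $\cQ(-,y)\to j(ry)$ is an isomorphism modulo $\cI$. Using Lemma~\ref{lem_generate} again, we get an equivalence $\cS\simeq\cQ_\infty$ compatible with the functors from $\cQ$. The formula now follows from Propositions~\ref{prop_square} and~\ref{prop_S}(4).

Finally, suppose that $\cQ$ is proper. By Lemma~\ref{lem_triangle}, every complex $\cS(rx,ry)$ has finite dimensional total cohomology. By Lemma~\ref{lem_generate}, so does $\cS(K,K)$. This is impossible, since $K\cong K[1]$ and $K\neq0$ in $\cS$.
\end{proof}

\section{Kuznetsov components of classical Enriques surfaces}\label{sec_classical}

\begin{theorem}\label{thm_classical}
Let $X$ and $X'$ be classical Enriques surfaces with Kuznetsov collections $\cL$ and $\cL'$, possibly empty. If $\Ku(X,\cL)\simeq\Ku(X',\cL')$, then $D^b(X)\simeq D^b(X')$.
\end{theorem}

For a chain $D$ of $(-2)$-curves we have $H^\bullet(\cO_X)=k=H^\bullet(\cO_D)$, so $\cO_X(-D)$ is acyclic. Hence $\cL$ is an exceptional collection. Put $\cN=\thick(\cL)$ and identify $\Ku(X,\cL)$ with $\cA=\cN^\perp$.

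Let $\tau=-\otimes\omega_X$, so that $\tau^2\cong\mathrm{id}$. Let $\alpha^!$ be the right adjoint of the inclusion of $\cA$. Its kernel is $\cA^\perp=\tau\cN$, and the Serre functor of $\cA$ is $\mathsf{S}_\cA=\alpha^!\tau[2]$. As in \cite{LNSZ,LSZ}, put
\[E_i=\alpha^!(L_{i,0}).\]
For $j\geq1$ the sheaf $S_{i,j}$ is $\tau$-invariant, so it is killed by $\alpha^!$. Thus $\alpha^!$ maps the category $\cN_i$ generated by the $i$-th block into $\thick(E_i)$.

We call $F\in\cA$ a \emph{brick} if $\End(F)=k$ and $\Hom(F,F[t])=0$ for $t<0$. We call a brick \emph{odd} if $\mathsf{S}_\cA F\cong F[t]$ for an odd integer $t$.

\begin{lemma}\label{lem_E}
The $E_i$ are mutually orthogonal odd bricks. Every brick in $\thick(E_1,\dots,E_c)$ is a shift of some $E_i$.
\end{lemma}

\begin{proof}
Write $L=L_{i,0}$. There is a triangle
\begin{equation}\label{eq_E}
E_i\to L\to\tau M[2],\qquad M\in\cN.
\end{equation}
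Applying $\RHom(-,\tau N)$ and Serre duality gives $\RHom(M,N)\cong\RHom(N,L)^\vee$ for $N\in\cN$. Hence $M\in\cN_i$, and
\[\RHom(M,S_{i,0})=k,\qquad\RHom(M,S_{i,1})=k[1],\qquad\RHom(M,S_{i,j})=0\ \text{ for }j\geq2.\]
So $M$ lies in degrees $\le1$ for the t-structure of Lemma~\ref{lem_heart}. Each complex $\RHom(L,S_{i,j})$ lies in degrees $\le1$. Therefore $\RHom(L,M)$ lies in degrees $\le2$.

Let $L'=L_{i',0}$. By adjunction $\RHom(E_i,E_{i'})=\RHom(E_i,L')$. So \eqref{eq_E} and Serre duality give a triangle
\[\RHom(L',M)^\vee[-4]\to\RHom(L,L')\to\RHom(E_i,E_{i'}).\]
If $i\neq i'$, the first two terms vanish. If $i=i'$, the first lies in degrees $\geq2$ and the second is $k$. Thus the $E_i$ are mutually orthogonal bricks.

A brick $F\in\thick(E_1,\dots,E_c)$ is indecomposable, so it lies in a single $\thick(E_i)$. By Lemma~\ref{lem_heart}, this category has a heart of finite length whose only simple object is $E_i$. Let $s\le t$ be the lowest and highest degrees of $F$. The composition
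\[F\to H^t(F)[-t]\twoheadrightarrow E_i[-t]\hookrightarrow H^s(F)[-t]\to F[s-t]\]
is non-zero on cohomology. So $s=t$, the composition is invertible, and $F\cong E_i[-t]$.

Finally, apply $\alpha^!\tau[2]$ to \eqref{eq_E}. This gives $\mathsf{S}_\cA E_i\cong\alpha^!M[3]$, which is a brick in $\thick(E_i)$. Hence $\mathsf{S}_\cA E_i\cong E_i[t]$ for some $t$. We have $\chi(M,L_{i,j})=\delta_{j0}$, so $[M]=[L]$ in $K_0(\cN_i)$ by Lemma~\ref{lem_collection}. Therefore $[\alpha^!M]=[E_i]$ in $K_0(\thick(E_i))=\mathbb{Z}$, and $t$ is odd.
\end{proof}

\begin{lemma}\label{lem_odd}
Every odd brick in $\cA$ is a shift of some $E_i$. In particular, there is none if $\cL$ is empty.
\end{lemma}

\begin{proof}
Let $\mathsf{S}_\cA F\cong F[t]$ with $t$ odd. Then $\Hom(F,F[t])\neq0$, so $t\geq1$. The counit $\alpha^!\tau F\to\tau F$ has cone in $\tau\cN$. Applying $\alpha^!\tau$, we obtain a morphism
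\[u\colon F[2t-4]\cong\mathsf{S}_\cA^2F[-4]\to F\]
with cone in $\alpha^!\cN\subset\thick(E_1,\dots,E_c)$. If $t\geq3$, then $u$ is a self-extension of negative degree. If $t=1$, then $u\in\Hom(F,F[2])\cong\Hom(F,F[-1])^\vee$. In both cases $u=0$. So $F$ is a direct summand of the cone, and Lemma~\ref{lem_E} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_classical}]
We argue by induction on the length of $\cL$. An equivalence preserves odd bricks. By Lemmas~\ref{lem_E} and~\ref{lem_odd}, $\cL$ is empty if and only if $\cL'$ is, and then there is nothing to prove. Otherwise, after shifting and renumbering blocks, we may assume that the equivalence sends $E_1$ to $E_1'$.

The set $\cL\setminus\{L_{1,0}\}$ is again a Kuznetsov collection, with Kuznetsov component $\langle\cA,L_{1,0}\rangle$. As a dg category, this is the gluing of $\cA$ and $\Perf(k)$ along the module
\[\RHom(-,L_{1,0})|_\cA\cong\cA(-,E_1);\]
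see \cite[Section 4]{KL}. So it depends only on the pair $(\cA,E_1)$. We conclude that $\Ku(X,\cL\setminus\{L_{1,0}\})\simeq\Ku(X',\cL'\setminus\{L'_{1,0}\})$, and the induction hypothesis applies.
\end{proof}

\section{Kuznetsov components of non-classical Enriques surfaces}\label{sec_nonclassical}

\begin{theorem}\label{thm_nonclassical}
Let $X$ be an ordinary or supersingular Enriques surface with a non-empty Kuznetsov collection $\cL$. Then the dg category $\Ku(X,\cL)$ is not proper, and it determines $D^b(X)$.
\end{theorem}

\begin{proof}
We have $\omega_X\cong\cO_X$. By Lemma~\ref{lem_collection}, the sheaves $S_{i,j}$ satisfy the hypotheses of Theorem~\ref{thm_reconstruction}, and the quotient by them is $\Ku(X,\cL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The Kuznetsov component of a classical surface is an admissible subcategory, so it is proper. By Theorem~\ref{thm_nonclassical}, the surfaces $X$ and $X'$ are therefore both classical or both non-classical. Theorem~\ref{thm_classical} in the first case, and Theorem~\ref{thm_nonclassical} in the second, give $D^b(X)\simeq D^b(X')$. By Theorem~\ref{thm_derived}, $X\cong X'$.
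\end{proof}

\end{document}
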